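# On the mod 2 cohomology of the classifying space of the exceptional Lie group $E_8$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the mod 2 cohomology ring of $BE_8$ with its class of degree 4 inverted. We give generators, describe an associated graded ring explicitly, and show that the ring is detected on two elementary abelian subgroups. The unlocalized ring, of Krull dimension 9, is determined up to a finitely generated module over five Stiefel–Whitney classes. We give a closed formula for its Poincaré series up to a term of that size.

## 1 Introduction

Let $G$ be a simply connected, simple, compact Lie group. Cohomology is taken with coefficients in $\mathbb F_2$. The cohomology of $BG$ was computed by Borel [3] for $SU(n)$, $Sp(n)$, $G_2$ and $F_4$, by Quillen [15] for $\mathrm{Spin}(n)$, and by Kono, Mimura and Shimada [11, 12] for $E_6$ and $E_7$. The remaining case is
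$$H=H^*(BE_8),$$
which has stayed open; see Kameko [8]. The following describes its general shape.

**Theorem 1.1** (Quillen [16], Adams [1]). *Up to conjugacy, $E_8$ has two maximal elementary abelian 2-subgroups $V_9$ and $V_8$, of ranks 9 and 8. The ring $H$ has Krull dimension 9, and its nilradical is the kernel of $H\to H^*(BV_9)\times H^*(BV_8)$.*

Further information is available on the 4-connected cover of $BE_8$ (Kono and Ishitoya [10]) and on the Stiefel–Whitney classes of the adjoint representation (Mimura and Nishimoto [13]; see also [8]). The usual tool for going further is the Rothenberg–Steenrod spectral sequence. Kameko and Mimura [9] computed its $E_2$-term for $\mathrm{Spin}(n)$ by applying Steenrod squares to one quadratic relation and showing that they obtain a regular sequence. For $E_8$ there are five quadratic relations, and already these fail to be regular. In this paper we identify the resulting differentials with minors of matrices, and we compute their homology on a resolution of a determinantal variety.

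Let $y_4$ be the generator of $H^4$. Put
$$y_{2^j+2}=\mathrm{Sq}^{2^{j-1}}\cdots \mathrm{Sq}^2y_4,\qquad y_{2^j+3}=\mathrm{Sq}^1y_{2^j+2}\qquad (j\ge2).$$
Let $w_i$ be the Stiefel–Whitney classes of the adjoint representation, and let
$$W=\mathbb F_2[w_{128},w_{192},w_{224},w_{240},w_{248}].$$

**Theorem 1.2.** *The algebra $H[y_4^{-1}]$ is generated by*
$$y_4^{\pm1},\ y_6,\ y_7,\ y_{10},\ y_{11},\ y_{18},\ y_{19},\ y_{34},\ y_{35},\ y_{66},\ y_{67},\ y_{130},\ y_{131},\ w_{128},\ w_{192},\ w_{224}.$$
*Restriction maps it isomorphically onto the subalgebra that these classes generate in $\big(H^*(BV_9)\times H^*(BV_8)\big)[y_4^{-1}]$.*

To describe the relations, let
$$T=\mathbb F_2[v_2,v_2',\alpha,\alpha',\beta_2,\beta_3,\beta_4,\beta_5,\theta_5,\zeta_2,\zeta_3,\zeta_4].$$
The degrees of $v_2,v_2',\alpha,\alpha',\beta_k,\theta_5,\zeta_k$ are $3,\,2,\,1,\,0,\,2^{k+1}-2,\,126,\,256-2^{k+3}$. A second grading, the *index*, is $1$ on $\alpha,\alpha'$, is $-1$ on $\beta_k,\theta_5$, and is $0$ on the other variables. Put $\zeta_5=1$ and, for $k=2,3,4$,
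$$v_{k+1}=v_2v_k'^2+\alpha\beta_k,\qquad v'_{k+1}=v_k^2+v_2'v_k'^2+\alpha'\beta_k,\qquad \theta_k=\beta_{k+1}+\beta_2v_k'^4 .$$
With $\lambda=\alpha^3+v_2'\alpha\alpha'^2+v_2\alpha'^3$, let $J$ be the ideal generated by
$$\sum_{k=2}^5\beta_k^4\zeta_k,\qquad \sum_{k=2}^5\theta_k^2\zeta_k,\qquad \lambda\sum_{k=2}^5\beta_k^2\theta_k\zeta_k,\qquad \lambda(\beta_k^2\theta_l+\beta_l^2\theta_k)\quad(2\le k<l\le5).$$

**Theorem 1.3.** *There is a multiplicative filtration $H=F^0\supset F^1\supset\cdots$ with $y_4\in F^1$ which has the following properties.*

1. *$\mathrm{gr}\,H[y_4^{-1}]\cong\mathbb F_2[y_4^{\pm1}]\otimes (T/J)_0$, where $(T/J)_0$ is the part of index $0$.*
2. *Each $H/F^p$ is a finitely generated $W$-module.*
3. *For large $p$, the ideal $F^p$ contains no nonzero nilpotent element. It lies in the subalgebra generated by $W$ and the iterated Steenrod squares of $y_4$.*

*Moreover, the nilradical of $H$ is the kernel of $H\to H[y_4^{-1}]$, and it is a finitely generated $W$-module.*

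Write $[n]=1-t^n$ and $\{n\}=1+t^n$. For distinct $a,b\in\{0,\dots,4\}$, let $I$ be the set of the other three indices. Put
$$\Pi_{ab}=\frac{\{64-2^b\}\prod_{k\in I}[2^{k+1}-2^a]}{[2^b-2^a]\ \prod_{k\in I\cup\{5\}}[2^k-2^a][2^k-2^b]\ \prod_{k\in I}[256-2^{k+3}]}$$
and, summing over ordered pairs,
$$\Pi(t)=\sum_{a\ne b}\frac{\Pi_{ab}}{[2^a+2^b+1]}\Big((1+t)\{128-2^b\}\{128-2^{b+1}\}-t\prod_{k\in I}\{128-2^{k+2}\}\Big).$$
Only the eight pairs with $a=0$ or $a=b+1$ contribute.

**Theorem 1.4.** *The Poincaré series of $H$ is*
$$\Pi(t)+\frac{f(t)}{[128][192][224][240][248]}$$
*for some $f\in\mathbb Z[t^{\pm1}]$. In particular, $\dim H^n(BE_8)$ is the coefficient of $t^n$ in $\Pi(t)$ up to an error $O(n^4)$.*

We do not determine $f(t)$, so these results fall short of a complete computation of $H$. The undetermined part is a module of Krull dimension 5, supported on the stratum of the Dempwolff subgroup $(\mathbb Z/2)^5\subset E_8$.

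We use the Rothenberg–Steenrod spectral sequence for the action of $K(\mathbb Z,3)$ on the 4-connected cover of $BE_8$. Toda [20] used actions of Eilenberg–Mac Lane spaces in this way for the projective classical groups. Our way of producing differentials by Steenrod squares is that of [9] and [15].

Sections 2 and 3 are algebraic: they introduce a variety $Y$ and compute the homology of two successive differentials. Section 4 recalls the spectral sequence and its Steenrod squares. Section 5 computes the $E_2$-term and identifies the differentials with those of Section 3. The theorems are proved in Section 6.

## 2 The variety $Y$

In this section and the next, $a,b,I$ are as above. When $k,l,m$ occur together, they are the three elements of $I$.

Consider the planes in 6-space, with coordinates numbered $0,\dots,5$, that project injectively to the first five coordinates. They form a variety over $\mathbb F_2$ covered by the charts $\operatorname{Spec}A$, where
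$$A=\mathbb F_2[v_k,v_k'\mid k\in I\cup\{5\}].$$
Here $v,v'$ is the basis of the plane with $(v_a,v_b)=(1,0)$ and $(v'_a,v'_b)=(0,1)$. For $0\le k\le4$, put
$$\varphi_k=v_{k+1}+v_{a+1}v_k^2+v_{b+1}v_k'^2,\qquad \varphi'_k=v'_{k+1}+v'_{a+1}v_k^2+v'_{b+1}v_k'^2.\tag{2.1}$$
These vanish for $k=a,b$. Let $h_k=\varphi_l\varphi_m'+\varphi_m\varphi_l'$. By column operations, $h_k$ is the minor obtained by omitting row $k$ from the $5\times4$ matrix with rows
$$(v_{j+1},\ v'_{j+1},\ v_j^2,\ v_j'^2),\qquad 0\le j\le 4.\tag{2.2}$$

Let $\alpha,\alpha'$ be homogeneous coordinates on $\mathbb P^1$. Define $Y_{ab}\subset\operatorname{Spec}A\times\mathbb P^1$ by the three equations $\alpha'\varphi_k+\alpha\varphi_k'=0$, $k\in I$. With $u=\alpha'v+\alpha v'$, they say that $(u_{j+1})_{0\le j\le4}$ lies in the span of $(v_j^2)$ and $(v_j'^2)$. This condition depends only on the plane and the line spanned by $u$. Hence the $Y_{ab}$ glue to a scheme $Y$.

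On $Y_{ab}$ there are sections $\beta_k$ of $\mathcal O(-1)$ with
$$\varphi_k=\alpha\beta_k,\qquad\varphi_k'=\alpha'\beta_k\qquad(0\le k\le4).$$
We write $\beta=(\beta_k)_{k\in I}$ and $\lambda=\alpha^2u_{a+1}+\alpha'^2u_{b+1}$. In local statements we trivialize $\mathcal O(1)$.

**Lemma 2.1.** *The scheme $Y$ is smooth and irreducible of dimension 6. The subscheme $\lambda=0$ is a smooth divisor, and the locus $\beta=0$ has codimension 3.*

*Proof.* Let $U$ be the scheme of points of $Y$ together with a basis $u,x$ of the plane such that $u$ spans the line. It is a principal bundle over $Y$ under the triangular subgroup of $GL_2$, which has dimension 3. On $U$ there are unique functions $\gamma_1,\gamma_2$ with
$$u_{j+1}=\gamma_1u_j^2+\gamma_2x_j^2\qquad(0\le j\le4).$$
Therefore $U$ is an open subscheme of the affine space with coordinates $u_0,\gamma_1,\gamma_2,x_0,\dots,x_5$.

If $\alpha'=1$ and $x=v'$, or if $\alpha=1$ and $x=v$, then $\gamma_2=\lambda$. A change of basis multiplies $\gamma_2$ by a unit. This proves the assertion on $\lambda$.

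Finally, $\beta=0$ means that $x$ also satisfies a relation $x_{j+1}=\delta_1u_j^2+\delta_2x_j^2$. This leaves the six coordinates $u_0,x_0,\gamma_1,\gamma_2,\delta_1,\delta_2$ on $U$. ∎

Let $Y^+_{ab}$ be the total space of $\mathcal O(-1)$ over $Y_{ab}$, with fibre coordinate $\beta_5$. Put
$$\theta_k=\beta_{k+1}+\beta_{a+1}v_k^4+\beta_{b+1}v_k'^4,\qquad \mu_k=\beta_l^2\theta_m+\beta_m^2\theta_l\qquad(k\in I).$$
Define $v_6,v_6'$ on $Y_{ab}^+$ by (2.1) for $k=5$, with $\varphi_5=\alpha\beta_5$ and $\varphi_5'=\alpha'\beta_5$. Let $g_k$ be the minor obtained by omitting row $k$ from the matrix with rows
$$(v_{j+2},\ v'_{j+2},\ v_j^4,\ v_j'^4),\qquad 0\le j\le4.\tag{2.3}$$

**Lemma 2.2.** *We have $g_k=\lambda\mu_k$ for $k\in I$. Away from $\beta=0$, the subscheme $\mu=0$ of $Y^+_{ab}$ is smooth of codimension 2, and no component of it lies in $\lambda=0$.*

*Proof.* Modulo the last two columns of (2.3), formula (2.1) gives
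$$(v_{j+1}^2)\equiv\alpha^2(\beta_j^2),\qquad (v_{j+2})\equiv(v_{a+1}\alpha^2+v_{b+1}\alpha'^2)(\beta_j^2)+\alpha(\theta_j),$$
$$(v_{j+1}'^2)\equiv\alpha'^2(\beta_j^2),\qquad (v'_{j+2})\equiv(v'_{a+1}\alpha^2+v'_{b+1}\alpha'^2)(\beta_j^2)+\alpha'(\theta_j).$$
The coefficients in the two right-hand congruences have determinant $\lambda$, so $g_k=\lambda\mu_k$.

Pull back to $U$. Adjoining $\beta_5$ amounts to adjoining a tenth coordinate $x_6$. Where $\beta\ne0$, the vectors $(x_{j+1}^2)$, $(x_j^4)$, $(u_j^4)$ are independent. There the subscheme $\mu=0$ is given by the existence of unique $\delta_1,\delta_2,\delta_3$ with
$$x_{j+2}=\delta_1x_{j+1}^2+\delta_2x_j^4+\delta_3u_j^4\qquad(0\le j\le4).$$
It is thus open in the affine space with the eight coordinates $u_0,x_0,x_1,\gamma_1,\gamma_2,\delta_1,\delta_2,\delta_3$. On it, $\lambda$ is a unit times the coordinate $\gamma_2$. ∎

**Lemma 2.3.** *For $n\ge0$ we have $H^1(Y_{ab},\mathcal O(n))=0$, and $H^0(Y_{ab},\mathcal O(n))$ is generated over $A$ by the monomials of degree $n$ in $\alpha,\alpha'$. Moreover,*
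$$H^0(Y_{ab},\mathcal O)=A/(h_k\mid k\in I),\qquad H^0(Y_{ab},\mathcal O(1))=(A\alpha\oplus A\alpha')/(\alpha'\varphi_k+\alpha\varphi_k'\mid k\in I).$$

*Proof.* By Lemma 2.1, the three equations of $Y_{ab}$ form a regular sequence. So $\mathcal O_{Y_{ab}}(n)$ has a Koszul resolution on $\mathbb P^1_A$ with terms $\Lambda^iA^3\otimes\mathcal O(n-i)$. In the hypercohomology spectral sequence, $H^1$ of the terms with $i\le1$ vanishes. This gives the first two assertions.

For $n=1$, $H^1$ of the term with $i=2$ vanishes as well, which gives the last formula. For $n=0$ it is $\Lambda^2A^3$, and it maps to $A$ by the minors $h_k$. This is the usual construction of the Eagon–Northcott complex [6]. ∎

## 3 Koszul complexes

We embed $A$ in $\mathbb F_2[v_k,v_k'\ (k\in I),\,z_0,\dots,z_4]$, and prolong the sequences $v,v'$, by
$$v_{5+n}=\sum_{j=0}^4z_j^{2^n}v_{j+n},\qquad v'_{5+n}=\sum_{j=0}^4z_j^{2^n}v'_{j+n}\qquad(n\ge0).\tag{3.1}$$
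The larger ring is $A[z_k\mid k\in I]$. Formula (2.1) now defines $\varphi_k,\varphi'_k$ for all $k$. From (3.1) we get $\varphi_5=\sum_j\varphi_jz_j^2$ and $\varphi_6=\sum_j\varphi_{j+1}z_j^4$.

Over $Y_{ab}$, put
$$\beta_5=\sum_{k\in I}\beta_kz_k^2,\qquad \theta_5=\sum_{k\in I}\theta_kz_k^4 .$$
Then
$$\varphi_5=\alpha\beta_5,\qquad \varphi_6=\alpha\theta_5+\varphi_{a+1}v_5^4+\varphi_{b+1}v_5'^4,\tag{3.2}$$
and the same holds with $\varphi',\alpha'$ in place of $\varphi,\alpha$. Define two subsheaves of $\mathcal O[z_k\mid k\in I]$ locally by
$$\mathcal B=\mathcal O[\beta_5,\ z_k^4\ (k\in I)],\qquad \mathcal Z=\mathcal O[\beta_5,\ \theta_5,\ z_k^8\ (k\in I)].$$
The only relation in $\mathcal B$ is $\beta_5^2=\sum_{k\in I}\beta_k^2z_k^4$.

By (3.2), $\mathcal B$ is generated over $\mathcal O$ by $v_6,v_6'$ and $z_0^4,\dots,z_4^4$. Likewise $\mathcal Z$ is generated by $v_6,v'_6,v_7,v_7'$ and $z_0^8,\dots,z_4^8$. These descriptions do not depend on the chart, so $\mathcal B$ and $\mathcal Z$ are sheaves on $Y$.

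Let $C_3=A[z_k^2\mid k\in I]$, with the $A$-linear derivation $d_3z_k^2=h_k$. Let $C_4$ be its homology.

**Proposition 3.1.** *There is an isomorphism of $A$-algebras $C_4\cong H^0(Y_{ab},\mathcal B)$ preserving $\varphi_5$, $\varphi_5'$ and the $z_k^4$.*

*Proof.* The complex $C_3$ is the Koszul complex of $(h_k)_{k\in I}$ tensored with $\mathbb F_2[z_k^4\mid k\in I]$. The zero set of the $h_k$ is the image of $Y_{ab}$, so it has codimension at least 2. Hence the Koszul homology vanishes above degree 1.

By the Hilbert–Burch theorem [6, Theorem 20.15], the 1-cycles are free on $\varphi_5$ and $\varphi_5'$. The 1-boundaries are generated by
$$d_3(z_l^2z_m^2)=\varphi'_k\varphi_5+\varphi_k\varphi_5'.$$
Lemma 2.3 now identifies the homology in degrees 0 and 1 with $H^0(\mathcal O)$ and $H^0(\mathcal O(1))\beta_5$. This identification is induced by the ring map $A[z_k]\to H^0(\mathcal O[z_k])$, so it is multiplicative. ∎

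Since $\sum_{k\in I}\beta_k^2\mu_k=0$, there is a derivation $\partial$ of $\mathcal B$ that kills $\mathcal O[\beta_5]$ and satisfies $\partial z_k^4=\mu_k$. We have $\partial^2=0$. Let $d_5$ be the derivation $\lambda\partial$ of $C_4$, and let $C_6$ be its homology. By Lemma 2.2, $d_5z_k^4=g_k$.

Put $\mathcal S=\mathcal O[z_k^8\mid k\in I]$. This is a sheaf of regular domains, and $\mathcal B$ is locally free over it. The map $\operatorname{Spec}\mathcal B\to\operatorname{Spec}\mathcal S$ is a homeomorphism.

**Proposition 3.2.** *The kernel of $\partial$ is $\mathcal Z$. It is locally free over $\mathcal S$ on the elements $\beta_5^i\theta_5^j$ with $0\le i\le3$, $0\le j\le1$. The image of $\partial$ is the ideal of $\mathcal Z$ generated by*
$$\mu_k,\qquad \beta_k^2\theta_5+\beta_5^2\theta_k\quad(k\in I),\qquad \beta_5^2\theta_5+\sum_{k\in I}\beta_k^2\theta_kz_k^8 .$$

*Proof.* We have $\mathcal Z\subset\ker\partial$ because $\sum_{k\in I}\theta_k\mu_k=0$. The eight elements span $\mathcal Z$ because
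$$\beta_5^4=\sum_{k\in I}\beta_k^4z_k^8,\qquad\theta_5^2=\sum_{k\in I}\theta_k^2z_k^8.\tag{3.3}$$

Where $\mu_m$ is invertible, we can solve for $z_k^4,z_l^4$ in terms of $\beta_5^2$, $\theta_5$ and $z_m^4$. There $\mathcal B$ is a localization of the polynomial ring $\mathcal O[\beta_5,\theta_5,z_m^4]$, and $\partial$ is $\mu_m$ times differentiation in the last variable. So $\ker\partial=\mathcal Z$ there, of rank 8 over $\mathcal S$. The eight spanning elements are therefore a basis everywhere.

Since $\mathcal B$ is flat over $\mathcal O$, the locus $\beta=0$ has codimension 3 in $\operatorname{Spec}\mathcal B$. Away from it, $\operatorname{Spec}\mathcal B$ is a bundle of affine planes over $Y_{ab}^+$. By Lemma 2.2, the locus $\mu=0$ has codimension at least 2. Thus the inclusion of the locally free $\mathcal S$-module $\mathcal Z$ in the torsion-free module $\ker\partial$ is an equality in codimension one. It follows that it is an equality.

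Finally, $\mathcal B$ is spanned over $\mathcal Z$ by the square-free monomials in the $z_k^4$. The listed generators are $\partial z_k^4$, $\partial(z_l^4z_m^4)$ and $\partial(z_k^4z_l^4z_m^4)$. ∎

**Proposition 3.3.** *The algebra $C_6$ is generated by $v_j,v_j'$ for $j\le7$ and by $z_k^8$ for $k\in I$. It has no nonzero nilpotent elements.*

*Proof.* As $\lambda$ is not a zero divisor, the $d_5$-cycles are $H^0(Y_{ab},\mathcal Z)$. By Proposition 3.2, $\mathcal Z$ is a direct sum of line bundles $\mathcal O(i+j)$ with $i+j\ge0$. By Lemma 2.3, the cycles are generated over $A[z_k^8]$ by $\alpha\beta_5,\alpha'\beta_5,\alpha\theta_5,\alpha'\theta_5$. With (3.2), this gives the first assertion.

Lemma 2.3 also gives $H^1(\mathcal Z)=0$, so that $d_5C_4=H^0(\lambda\partial\mathcal B)$. Hence $C_6$ embeds in the sections of $\mathcal H=\mathcal Z/\lambda\partial\mathcal B$. We show that $\mathcal H$ is reduced. There are exact sequences
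$$0\to\mathcal Z/\partial\mathcal B\xrightarrow{\lambda}\mathcal H\to\mathcal Z/\lambda\to0,\qquad 0\to\mathcal Z\to\mathcal B\xrightarrow{\partial}\mathcal Z\to\mathcal Z/\partial\mathcal B\to0 .$$
The $\mathcal S$-module $\mathcal Z/\partial\mathcal B$ is supported on $\mu=0$ and has projective dimension at most 2. So every associated point of $\mathcal H$ is either a generic point of $\lambda=0$ or a point of codimension 2 in $\mu=0$.

At a point of the first kind some $\mu_m$ is a unit, and $\mathcal H$ is a localization of $(\mathcal O/\lambda)[\beta_5,\theta_5,z_m^8]$. This is reduced by Lemma 2.1.

At a point of the second kind, $\lambda$ and some $\beta_k$ are units. Then $\mathcal B=\mathcal O[\beta_5][z_l^4,z_m^4]$ locally, and $\mu_l,\mu_m$ is a regular sequence generating the ideal $(\mu)$. Hence $\mathcal H$ is a localization of $\big(\mathcal O[\beta_5]/(\mu)\big)[z_l^8,z_m^8]$. This is reduced by Lemma 2.2. ∎

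## 4 Steenrod squares and the Rothenberg–Steenrod spectral sequence

Let $K$ be a connected topological group acting on a space $X$, both of finite type. The bar filtration of $X\times_KEK$ gives a natural spectral sequence of algebras
$$E_2^{p,q}=\mathrm{Cotor}^{p,q}_{H^*(K)}(H^*(X),\mathbb F_2)\Longrightarrow H^{p+q}(X\times_KEK).$$
The column $E_2^{0,*}$ consists of the primitive elements of the comodule $H^*(X)$.

Since the filtration is by subspaces, Steenrod squares act on each page. They preserve $p$ and commute with the differentials, and the total square $\mathrm{Sq}$ is multiplicative.

For a class $\xi$ of degree $n$, write $\mathrm{Sq}_1\xi=\mathrm{Sq}^{n-1}\xi$. We need the following transgression theorem. It results from [17, Theorems 2.15 and 2.17] and naturality with respect to $X\to *$; compare [9, Theorem 4.2].

**Theorem 4.1** (Singer). *Let $z\in E_r^{0,q}$. Suppose that $d_rz$ is represented by the image of a class $\xi\in H^{q+1}(BK)$ of filtration $r$. Then $z^2$ survives to $E_{2r-1}$, and $d_{2r-1}z^2$ is represented by the image of $\mathrm{Sq}_1\xi$.*

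From now on $K=K(\mathbb Z,3)$. Its cohomology is polynomial on the primitive elements $x_{01}$, the fundamental class, and $x_{0j}=\mathrm{Sq}^{2^{j-1}}x_{0,j-1}$. The elements $x_{ij}=x_{0,j-i}^{2^i}$, $0\le i<j$, form a basis of the primitives. We put $x_{ji}=x_{ij}$ and $x_{ii}=0$.

There is a map $\mathbb RP^\infty\times\mathbb RP^\infty\to K$ sending $x_{01}$ to $ss'^2+s^2s'$, where $s,s'$ are the generators of degree one. It sends $x_{ij}$ to $s^{2^i}s'^{2^j}+s^{2^j}s'^{2^i}$, and so it is injective on primitives. Therefore
$$\mathrm{Sq}\,x_{ij}=x_{ij}+x_{i+1,j}+x_{i,j+1}+x_{i+1,j+1}.\tag{4.1}$$

In $H^*(BK)$, let $y_{01}$ be the fundamental class, $y_{0j}=\mathrm{Sq}^{2^{j-1}}y_{0,j-1}$ and $y_{i+1,j+1}=\mathrm{Sq}_1y_{ij}$. Again put $y_{ji}=y_{ij}$ and $y_{ii}=0$. The class $y_{ij}$ has degree $2^i+2^j+1$ and represents $[x_{ij}]\in E_2^{1,*}$. Note that $y_{1j}=\mathrm{Sq}^1y_{0j}$.

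For $0\le k\le4$, let $f_k$ be the Pfaffian of the matrix $(y_{ij})_{0\le i,j\le4}$ with row and column $k$ removed. For instance,
$$f_4=y_{01}y_{23}+y_{02}y_{13}+y_{03}y_{12}.$$
From $\mathrm{Sq}_1(\xi\xi')=\xi^2\mathrm{Sq}_1\xi'+\xi'^2\mathrm{Sq}_1\xi$ we obtain
$$\mathrm{Sq}_1f_k=\sum y_{ij}^2\,y_{r+1,s+1},\qquad \mathrm{Sq}_1\mathrm{Sq}_1f_k=\sum y_{ij}^4\,y_{r+2,s+2}.\tag{4.2}$$
Both sums run over the six ways of dividing the indices other than $k$ into a first pair $\{i,j\}$ and a second pair $\{r,s\}$.

## 5 The cotorsion product

Let $X\to BE_8$ be the principal $K$-bundle classified by a generator of $H^4(BE_8;\mathbb Z)$. Thus $X$ is the 4-connected cover, and the spectral sequence of Section 4 converges to $H$. We write $y_{ij}$ also for the images of these classes in $H$ and in $E_2^{1,*}$. In $H$ we have $y_{0j}=y_{2^j+2}$ and $y_{1j}=y_{2^j+3}$. Put
$$P=\mathbb F_2[y_{ij}\mid0\le i<j\le4].$$

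We use the following known facts.

**(a)** We have
$$H^*(E_8)=\mathbb F_2[x_3,x_5,x_9,x_{15}]/(x_3^{16},x_5^8,x_9^4,x_{15}^4)\otimes\Lambda(x_{17},x_{23},x_{27},x_{29}),$$
where the subscripts are degrees. The classes $x_3$, $x_5=\mathrm{Sq}^2x_3$, $x_9=\mathrm{Sq}^4x_5$ and $x_{17}=\mathrm{Sq}^8x_9$ are primitive. The generator of degree 15 has reduced coproduct $x_3^2\otimes x_9+x_5^2\otimes x_5+x_3^4\otimes x_3$. See [14] and [5].

**(b)** The algebra $L=H^*(X)$ is polynomial on generators of degrees $16,24,28,30,31,33,34,36,40,48$ and $2^j+1$ for $j\ge6$ [10, Theorem 1.1].

**(c)** The Dempwolff subgroup $D\cong(\mathbb Z/2)^5$ of $E_8$ has Weyl group $GL_5(\mathbb F_2)$. The adjoint representation restricts on $D$ to eight copies of the sum of its 31 nontrivial characters [19, 7].

Let $\Delta\subset H^*(E_8)$ be the Hopf subalgebra generated by $x_3,x_5,x_9,x_{17}$. It is the image of $H^*(K)$, and the ten classes $x_{ij}$ with $i<j\le4$ give a simple system of primitive generators. Hence $\mathrm{Cotor}_\Delta(\mathbb F_2,\mathbb F_2)=P$.

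The Hopf kernel $L'$ of $H^*(K)\to\Delta$ is polynomial on $x_{i,5}$ for $0\le i\le4$ and on $x_{0j}$ for $j\ge6$.

**Lemma 5.1.** *Restriction to the fibre maps $L$ onto $L'$. Its kernel is generated by the polynomial generators of degrees $16,24,28,30,31$.*

*Proof.* Restriction is a map of comodule algebras and $H^*(K)$ is cocommutative. So the image $L''$ is a Hopf subalgebra. It is therefore polynomial, and $H^*(K)$ is free over it. The kernel of $L\to L''$ is generated by part of a set of polynomial generators of $L$.

It follows that $\mathrm{Tor}^L(H^*(K),\mathbb F_2)$ is generated as an algebra by $\mathrm{Tor}_0$ and $\mathrm{Tor}_1$. Thus the Eilenberg–Moore spectral sequence of $E_8\to K\to X$ collapses, and $H^*(K)/\!/L''$ injects into $H^*(E_8)$. Hence $L''=L'$. The description of the kernel follows by comparing degrees with (b). ∎

**Proposition 5.2.** *We have $E_2=P\otimes\mathbb F_2[z_0,\dots,z_4]$ with $z_k\in E_2^{0,32-2^k}$, and*
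$$d_2z_k=f_k,\qquad d_3z_k^2=\mathrm{Sq}_1f_k,\qquad d_5z_k^4=\mathrm{Sq}_1\mathrm{Sq}_1f_k,$$
*where the right-hand sides are the polynomials (4.2).*

*Proof.* By change of rings, the map $L\to L'$ induces
$$E_2\to\mathrm{Cotor}_{H^*(K)}(L',\mathbb F_2)=\mathrm{Cotor}_\Delta(\mathbb F_2,\mathbb F_2)=P .$$
So $P$ injects into $E_2$.

Consider for a moment the ordinary Rothenberg–Steenrod spectral sequence of $E_8$. The coproduct in (a) shows that $f_4$ vanishes in its $E_2$-term. In total degree 17 and filtration at least 3, the internal degree is at most 14. In that range $H^*(E_8)=\Delta$. Hence $f_4\in H^{17}$ is a sum of products of at least three classes $y_{ij}$.

In our spectral sequence, the nonzero element $f_4\in E_2^{2,15}$ must therefore be a boundary. We write $f_4=d_2z_4$. Put $z_k=\mathrm{Sq}^{16-2^k}z_4$. By (4.1), $\mathrm{Sq}\,f_4=f_0+\dots+f_4$ in $E_2$, so $d_2z_k=f_k$.

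In particular, the $z_k$ are nonzero primitive elements of $L$. By (b) and Lemma 5.1, they generate the kernel of $L\to L'$. Filter $L$ by the powers of this kernel. The associated graded comodule is $\mathbb F_2[z_0,\dots,z_4]\otimes L'$, with cotorsion product $\mathbb F_2[z_0,\dots,z_4]\otimes P$. All its generators lift to $E_2$, which gives the stated form of $E_2$.

The remaining differentials follow from Theorem 4.1. ∎

**Proposition 5.3.** *The algebra $E_2^{0,*}$ is isomorphic, over the Steenrod algebra, to the Dickson algebra $H^*(BD)^{GL_5(\mathbb F_2)}$. The element $z_k^8$ is a permanent cycle, represented by $w_{256-2^{k+3}}$.*

*Proof.* The Dickson algebra is polynomial on classes $c_k$ of degree $32-2^k$, so $y_4$ restricts to zero on $BD$. Reduction mod 2 is injective on $H^4(BD;\mathbb Z)$. Hence $BD\to BE_8$ lifts to $X$.

Two lifts differ by a map $BD\to K$, and so they agree on primitive elements. Consequently a lift maps $E_2^{0,*}$ into the invariants of the Weyl group.

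By (c), $w_{256-2^{k+3}}$ restricts to $c_k^8$. This restriction factors through $E_2^{0,*}$. The map from $E_2^{0,*}$ to the Dickson algebra is thus a finite map of polynomial algebras with generators in the same degrees. It is an isomorphism, and it sends $z_k$ to $c_k$. ∎

**Proposition 5.4.** *For $0\le i\le5$ and $n\ge0$, the following holds in $E_2^{1,*}$:*
$$y_{i,5+n}=\sum_{k=0}^4z_k^{2^n}y_{i,k+n}.$$

*Proof.* Put $z_5=1$ and $r_{i,n}=\sum_{k=0}^5z_k^{2^n}y_{i,k+n}$. We first show that $r_{0,0}=0$.

In total degree 34, $E_2$ is spanned by $P$ and the $Pz_k$. The syzygies of the five Pfaffians are generated by the elements $\sum_{k\le4}z_ky_{ik}$ [4], which have total degree $33+2^i$. So the $d_2$-cycles of total degree 34 are spanned by $P$ and $\sum_{k\le4}z_ky_{0k}$. If $r_{0,0}\ne0$, then $y_{05}$ vanishes in $E_2^{1,*}$. The class $y_{05}\in H$ is then a polynomial in the ten generators of $P$.

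This is impossible, as we see on a maximal torus. The class $y_{01}$ restricts to the quadratic form of the $E_8$ lattice mod 2, which is $\sum_{i=1}^4s_is_i'$ in suitable coordinates. For $j\ge2$, the class $y_{0j}$ restricts to
$$\sum_{i=1}^4\big(s_i^{2^{j-1}}s_i'+s_is_i'^{\,2^{j-1}}\big).$$
The $y_{ij}$ with $1\le i<j$ have odd degree and restrict to zero. The Jacobian matrix of the restrictions of $y_{01},\dots,y_{05}$ is a Moore matrix of rank 5, so these restrictions are algebraically independent. Hence $r_{0,0}=0$.

Let $s$ be a class of degree one. By Proposition 5.3,
$$\Phi(s)=\sum_{k=0}^5z_ks^{2^k}=\prod_{\chi\in H^1(BD)}(s+\chi).$$
Therefore $\mathrm{Sq}\,\Phi(s)=\Phi(1)\Phi(s)+\Phi(s)^2$. This identity and its $2^n$-th powers are linear in the monomials $s^{2^j}$. Together with (4.1), they give
$$\mathrm{Sq}\,r_{i,n}=\Phi(1)^{2^n}(r_{i,n}+r_{i+1,n})+r_{i,n+1}+r_{i+1,n+1}.$$
For $i\le4$, the elements $r_{i+1,n}$, $r_{i,n+1}$, $r_{i+1,n+1}$ have strictly increasing degrees, and $\Phi(1)$ has constant term 1. So all three vanish if $r_{i,n}$ does. Induction completes the proof. ∎

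For distinct $a,b\le4$, let $E_r^{(ab)}$ be the part of $E_r[y_{ab}^{-1}]$ of filtration degree $0$, with differential $y_{ab}^{-r}d_r$. Thus $E_r[y_{ab}^{-1}]=E_r^{(ab)}[y_{ab}^{\pm1}]$. Put
$$v_j=y_{jb}/y_{ab},\qquad v_j'=y_{aj}/y_{ab}.$$
These are permanent cycles of degrees $2^j-2^a$ and $2^j-2^b$. By Proposition 5.4, they satisfy (3.1).

**Proposition 5.5.** *We have $E_3^{(ab)}=C_3$, $E_4^{(ab)}=E_5^{(ab)}=C_4$ and $E_6^{(ab)}=E_\infty^{(ab)}=C_6$.*

*Proof.* After inverting $y_{ab}$, we may replace the generators $z_a,z_b$ by the cycles $v_5,v_5'$. The elements
$$f_k=y_{ab}y_{lm}+y_{al}y_{bm}+y_{am}y_{bl}\qquad(k\in I)$$
form a regular sequence that eliminates the three variables $y_{lm}$. Hence $E_3^{(ab)}=A[z_k^2\mid k\in I]$, which is a subring of $E_2^{(ab)}/(f_k/y_{ab}^2)=A[z_k\mid k\in I]$.

In this ring, $y_{ij}/y_{ab}=v_iv_j'+v_jv_i'$ for $i,j\le4$. By Proposition 5.4, the same holds for $i,j\le6$. The sums (4.2) are then the Laplace expansions of the minors of (2.2) and (2.3).

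So the differential on $E_3^{(ab)}$ is that of $C_3$, and $E_4^{(ab)}=C_4$. By Proposition 3.1, this algebra is generated by permanent cycles and the $z_k^4$. Thus $d_4=0$, the differential $d_5$ is that of Section 3, and $E_6^{(ab)}=C_6$. By Propositions 3.3 and 5.3, $C_6$ is generated by permanent cycles.

Finally, $E_2$ is a finitely generated module over the ring of permanent cycles $P\otimes\mathbb F_2[z_0^8,\dots,z_4^8]$. The ascending chain of boundaries therefore stops, and $E_r=E_\infty$ for some $r$. Hence passing to $E_\infty$ commutes with localization. ∎

## 6 Proofs of the main theorems

Let $F^p$ be the filtration of $H$ given by the spectral sequence, and write $E_r^p=E_r^{p,*}$. We identify $W$ with $\mathbb F_2[z_0^8,\dots,z_4^8]$ by Proposition 5.3.

We use the following observation several times. If a finitely generated $P\otimes W$-module, graded by $p$, vanishes after inverting each $y_{ab}$, then it vanishes for large $p$. For example, $E_\infty^p=E_6^p$ and $E_5^p=E_4^p$ for large $p$.

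*Proof of Theorem 1.3.* Each $E_2^p$ is finitely generated over $W$, which gives (2).

Consider the subalgebra of $E_\infty$ generated by $W$ and the $y_{ij}$. By Propositions 3.3 and 5.5, it agrees with $E_\infty$ after inverting any $y_{ab}$. Hence it contains $E_\infty^p$ for large $p$. By the same propositions, the nilradical of $E_\infty$ vanishes for large $p$. The filtration is finite in each degree, and a nilpotent element has a nilpotent leading term. This proves (3).

For (1), take $(a,b)=(0,1)$. Then (2.1) reads
$$\varphi_k=v_{k+1}+v_2v_k'^2,\qquad\varphi_k'=v'_{k+1}+v_k^2+v_2'v_k'^2 .$$
So $A$ is the polynomial ring on $v_2,v_2'$ and the six elements $\varphi_k,\varphi'_k$ with $k=2,3,4$. Therefore $H^0(Y_{01},\mathcal O(n))$ is the part of index $n$ of $\mathbb F_2[v_2,v_2',\alpha,\alpha',\beta_2,\beta_3,\beta_4]$.

With $\zeta_k=z_k^8$, the elements $\lambda$ and $\theta_k$ are those of Section 1. The first two generators of $J$ are the relations (3.3) of $\mathcal Z$. By Proposition 3.2, the others generate the image of $\lambda\partial$. Hence $C_6=(T/J)_0$, and (1) follows from Proposition 5.5.

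Let $N$ be the nilradical of $H$ and let $p$ be large. By (3), $N\cap F^p=0$. So $N$ embeds in $H/F^p$ and is finitely generated over $W$. Also $y_4^pN\subset N\cap F^p=0$.

Conversely, each of $V_9$ and $V_8$ contains the centre of a root subgroup $SU(2)$ [1, 7], on which $y_4$ restricts nontrivially. A class killed by a power of $y_4$ therefore restricts to zero on both groups. It is nilpotent by Theorem 1.1. ∎

*Proof of Theorem 1.2.* By Propositions 3.3, 5.3 and 5.5 with $(a,b)=(0,1)$, the leading terms of the listed classes generate $\mathrm{gr}\,H[y_4^{-1}]$.

Elements of $E_2^p$ have total degree at least $4p$. So the induced filtration of $H[y_4^{-1}]$ vanishes in degree $n$ for $p>n/4$. Descending induction on $p$ shows that the listed classes generate $H[y_4^{-1}]$.

The kernel of restriction on $H$ is the nilradical, by Theorem 1.1. It vanishes after inverting $y_4$, by Theorem 1.3. ∎

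*Proof of Theorem 1.4.* Write $\mathrm{PS}$ for the Poincaré series, and let $Z^p\subset E_5^p$ be the $d_5$-cycles. For large $p$,
$$\mathrm{PS}(E^p_\infty)=\mathrm{PS}(Z^p)-t\big(\mathrm{PS}(E_4^{p-5})-\mathrm{PS}(Z^{p-5})\big).\tag{6.1}$$

Let $\mathrm{Fl}$ be the variety of flags consisting of a line in a plane in 5-space, and let $\mathcal L$ be the Plücker line bundle of the plane. The sheaves $\mathcal O_{Y_{ab}}[z_k\mid k\in I]$ glue to the structure sheaf of a closed subscheme of $\mathrm{Fl}\times\operatorname{Spec}\mathbb F_2[z_0,\dots,z_4]$. So we may regard $\mathcal B$ and $\mathcal Z$ as coherent sheaves on $\mathrm{Fl}\times\operatorname{Spec}W$. They are equivariant for the multiplicative group that defines the degree.

By Section 3 and Proposition 5.5, their direct images on $\operatorname{Proj}(P\otimes W)$ are the sheaves of $E_4$ and $Z$. By Lemma 2.3, there are no higher direct images. For large $p$, Serre's theorem therefore gives
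$$\mathrm{PS}(E_4^p)=\chi(\mathcal B\otimes\mathcal L^p),\qquad \mathrm{PS}(Z^p)=\chi(\mathcal Z\otimes\mathcal L^p),$$
where $\chi$ is the graded Euler characteristic.

We compute $\chi$ by the Lefschetz fixed point formula [18]. Since the generators of $W$ have positive degrees, we may apply it to the derived restriction to $\mathrm{Fl}\times\{0\}$ and then multiply by $\mathrm{PS}(W)$. The fixed points are the coordinate flags, one for each ordered pair $(a,b)$, where the line is the $a$-th axis. Each contributes the formal Poincaré series of the sheaf in the chart $\alpha'=1$.

In that chart, $Y$ is a complete intersection with the following data.

- The coordinates are $\alpha$, of degree $2^b-2^a$, and $v_k,v_k'$ for $k\in I\cup\{5\}$, of degrees $2^k-2^a$ and $2^k-2^b$.
- The three equations have degrees $2^{k+1}-2^a$ for $k\in I$.
- The elements $\beta_5$ and $\theta_5$ have degrees $64-2^b$ and $128-2^b$.
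- The bundle $\mathcal L$ is generated by $y_{ab}$, of degree $2^a+2^b+1$.

The bases of $\mathcal B$ and $\mathcal Z$ over $\mathcal S$ now give
$$\chi(\mathcal B\otimes\mathcal L^p)=\sum_{a\ne b}t^{p(2^a+2^b+1)}\,\Pi_{ab}\prod_{k\in I}\{128-2^{k+2}\},$$
$$\chi(\mathcal Z\otimes\mathcal L^p)=\sum_{a\ne b}t^{p(2^a+2^b+1)}\,\Pi_{ab}\,\{128-2^{b+1}\}\{128-2^b\}.$$
Hence
$$\sum_{p\ge0}\big((1+t)\chi(\mathcal Z\otimes\mathcal L^p)-t\,\chi(\mathcal B\otimes\mathcal L^p)\big)=\Pi(t).$$

By (6.1), this differs from $\mathrm{PS}(H)=\sum_p\mathrm{PS}(E_\infty^p)$ by finitely many terms. Up to sign and a power of $t$, each is the Poincaré series of a finitely generated graded $W$-module. Their sum has the form $f(t)\,\mathrm{PS}(W)$ with $f\in\mathbb Z[t^{\pm1}]$. ∎

**Remark 6.1.** Expanding at $t=1$, one finds that $(1-t)^9\Pi(t)$ tends to $1/(2^{21}\cdot3^5\cdot5^2\cdot7)$. The denominator is the order of the Weyl group $2^8{:}O_8^+(2)$ of the self-centralizing subgroup $V_9$. This agrees with the degree formula for equivariant cohomology [2] and gives an independent check on the computation.
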